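\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\cL{\mathcal{L}}

\begin{document}

\title{Fair Division under Nested Quotas\\ with Two Types of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the division of indivisible goods when every agent's bundle must respect a hierarchy of quotas, that is, a laminar matroid constraint. Whether all goods can always be allocated with envy-freeness up to one good (EF1) is an open question for four or more agents. We settle it for any number of agents who have two distinct additive valuations, and we show that the allocation can also be chosen Pareto optimal. Our procedure gives each type a pool of goods and forms individual bundles afterwards. The main tool is a repacking lemma that controls the effect of replacing one good in a pool. The same result holds for chores. The question remains open for three or more types.
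\end{abstract}

\bigskip
\noindent\textbf{Keywords}: Fair division; EF1; Pareto optimality; laminar matroids; hierarchical quotas

\noindent\textbf{JEL Classification}: C78, D61, D63

\newpage

\section{Introduction}

This paper proves that fair and efficient allocations exist under nested quotas whenever the agents are of two types. Nested quotas are common. A nurse may work at most one shift a day and five shifts a week. A reviewer may receive at most one copy of each paper and at most six papers in total. The usual fairness requirement for indivisible goods is envy-freeness up to one good (EF1): any envy disappears once a single good is removed from the envied bundle. Whether a complete EF1 allocation exists under every matroid constraint that admits a complete allocation is a prominent open question \citep{cs26,csv26}. For nested quotas, it is unresolved even for four agents.

Nested quotas raise two difficulties. The \textbf{first} is that the known method for unnested quotas breaks down. That method serves one category at a time and lets envious agents choose first. When categories share a larger quota, the most envious agent may be the one who has no room left. The \textbf{second} is that quotas affect how evenly a set of goods can be divided. Even among agents with the same valuation, replacing a good by another of equal value can force a much less equal division. The following example shows how.

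\begin{example}\label{ex:intro}
There are goods labeled $a$, $b$, and $c$. An agent may hold at most one good with each label and at most two goods in total. Two agents with the same valuation share $a_1,a_2,b_1,c_1$, which are worth $2,1,1,0$. We compare two cases:
\begin{itemize}
\item[(1)] With these goods, the bundles $\{a_1,c_1\}$ and $\{a_2,b_1\}$ give each agent a value of $2$.
\item[(2)] Now replace $a_2$ by a good $b_2$ that is also worth $1$. The two $b$-goods must be separated, so one agent receives $3$ and the other receives $1$.
\end{itemize}
The multiset of values is the same in both cases, but the poorer agent loses half of her value.
\end{example}

Our main result, Proposition~\ref{prop:goods}, states that if every agent has one of two additive valuations, then some complete and feasible allocation is both EF1 and Pareto optimal. There is no restriction on the number of agents of either type, on the depth of the hierarchy, or on how tight the quotas are. To our knowledge, even the existence of an EF1 allocation was unknown once each type has at least two agents. We do not resolve the question for three or more types.

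Section~\ref{sec:model} gives the model. Section~\ref{sec:pools} divides the allocation into two stages. Each type first receives a pool of goods, subject only to the sum of its members' quotas, and each pool is then packed into individual bundles. As we shift welfare weight from one type to the other, the efficient pools change by one exchange at a time, and we look for a point at which the two types are about equally well off. Example~\ref{ex:intro} shows the obstacle: a single exchange can jump over that point. The repacking lemma (Lemma~\ref{lem:repack}) overcomes it. If an exchange makes it impossible to keep all bundles above some level, then the original pool has a packing in which every bundle is above that level, but only by one exchange.

Section~\ref{sec:procedure} presents the procedure and its properties. Section~\ref{sec:application} gives applications and extends the result to chores. Section~\ref{sec:conclusion} discusses what remains open. All proofs are in the appendix, and they use no outside results.

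\paragraph{Related literature.}

EF1 goes back to \citet{lmms04} and \citet{budish11}, and \citet{suksompong21} surveys fair division under constraints. \citet{bb18} prove that EF1 allocations exist under disjoint categories for arbitrary additive valuations, and under nested quotas for identical valuations. \citet{blrt26} extend the latter result to all matroids. A result for identical valuations also covers one additional agent, who simply chooses first; see \citet{dfs23} for the case of two agents. This argument stops working when two agents must share the second valuation.

The closest work is \citet{cs26}, who prove existence under nested quotas for three agents and report an independent proof by Equbal and coauthors. \citet{dupre26} studies three agents with non-additive valuations. \citet{cs26} leave the case of four agents open and show that their technique does not suffice for it. For larger populations, they obtain existence when about half of the agents could hold all the goods. We restrict the number of valuations instead, and we need no slack in the quotas.

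Another strand of research combines fairness with efficiency. \citet{shs23} do so for two agents under disjoint categories. For the single constraint that all bundles have equal size, \citet{km26} treat two types and \citet{csv26} treat arbitrary additive valuations. The latter authors ask whether such a result holds for disjoint categories or general matroids. Under general matroids, \citet{ces25} obtain Pareto optimality with a $1/2$-approximation of EF1. Our result gives exact EF1 for two types under every hierarchy.

Several ingredients of our proof are familiar. Varying welfare weights to find a fair and efficient allocation goes back to \citet{varian74}, and \citet{shs23} and \citet{km26} vary a single weight in this way. Our scores play the role of the prices in \citet{bkv18}. Lemma~\ref{lem:deal} is folklore, Lemma~\ref{lem:pair} is the standard exchange property of laminar matroids, and Lemma~\ref{lem:maximin} is an exchange argument of the kind used by \citet{bb19}. The new ingredient is Lemma~\ref{lem:repack}.

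\section{Standard Allocation Model}\label{sec:model}

There are $n\ge 2$ agents and a nonempty finite set of goods $G$. A \textbf{hierarchy} $\cL$ is a family of nonempty subsets of $G$, called \textbf{categories}, such that any two categories are disjoint or nested. Each category $L$ has a positive integer quota $q_L$. A set $X$ is \textbf{feasible} if $|X\cap L|\le q_L$ for every $L\in\cL$. An \textbf{allocation} is a partition $(A_1,\ldots,A_n)$ of $G$ into feasible, possibly empty, sets. Thus allocations are always complete. We assume that an allocation exists.

Each agent $i$ has an additive valuation $v_i$ with nonnegative values. There are $n_1\ge1$ agents of type 1, with valuation $u$, and $n_2\ge1$ agents of type 2, with valuation $v$. We allow $u=v$.

An allocation is \textbf{EF1 for agent $i$} if, for every agent $j$, one can remove at most one good from $A_j$ so that $i$ values the remainder at most $v_i(A_i)$. It is \textbf{EF1} if it is EF1 for every agent. It is \textbf{Pareto optimal} if no allocation makes every agent weakly better off and some agent strictly better off.

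It is convenient to give all agents the same number of goods. Let $r=|G|$, add $(n-1)r$ dummy goods that have value zero and lie in no category, and call the enlarged set $E$. Add $E$ to $\cL$ with quota $q_E=r$. A \textbf{bundle} is a feasible subset of $E$ with exactly $r$ goods. By adding or deleting dummy goods, we can pass between allocations of $G$ and partitions of $E$ into $n$ bundles without changing any value. Below we use only that $|E|=nr$ and that $E$ is a category with quota $r$.

We write $X-e+e'$ for $(X\setminus\{e\})\cup\{e'\}$. A set $X$ \textbf{has room} in $L$ if $|X\cap L|<q_L$, and a bundle without room in $L$ is \textbf{full} in $L$. Two bundles are \textbf{neighbors} if they share at least $r-1$ goods. In particular, every bundle is its own neighbor.

\section{Pooled Allocation System}\label{sec:pools}

Section~\ref{sec:packing} studies how agents of one type can share a pool. Section~\ref{sec:splits} studies how the goods are split between the types. Section~\ref{sec:scores} introduces a common scale on which the types can be compared.

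\subsection{Pools and packings}\label{sec:packing}

\begin{definition}
A \textbf{$k$-pool} is a set $T\subseteq E$ with $|T|=kr$ and $|T\cap L|\le kq_L$ for every $L\in\cL$. A \textbf{packing} of $T$ is a partition of $T$ into $k$ bundles.
\end{definition}

The first lemma shows that aggregate quotas are enough in the first stage.

\begin{lemma}\label{lem:deal}
For every $T\subseteq E$ and $k\ge1$, the set $T$ can be partitioned into $k$ parts, each of which has $\lfloor |T\cap L|/k\rfloor$ or $\lceil |T\cap L|/k\rceil$ goods in every category $L$. In particular, every $k$-pool has a packing.
\end{lemma}

We move between packings by exchanging goods. Let $X$ and $Y$ be disjoint sets of equal size. A \textbf{pairing} is a perfect matching between $X$ and $Y$. A \textbf{mix} is a set that contains exactly one good from each pair, and its complement in $X\cup Y$ is also a mix. A pairing is \textbf{exact} at $L$ if the pairs with exactly one good in $L$ either all have that good in $X$ or all have it in $Y$.

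Exactness at $L$ has two immediate consequences. First, $|Z\cap L|$ lies between $|X\cap L|$ and $|Y\cap L|$ for every mix $Z$. Second, if $X$ and $Y$ are bundles and some pair has its $X$-good in $L$ and its $Y$-good outside $L$, then every mix containing that $Y$-good, including $Y$ itself, has room in $L$. The same holds with $X$ and $Y$ interchanged.

\begin{lemma}\label{lem:pair}
Any two disjoint subsets of $E$ of equal size have a pairing that is exact at every category.
\end{lemma}

We call such a pairing exact. All mixes of an exact pairing of two bundles are bundles. The next two lemmas provide the packings that we use. In both, $f$ is an arbitrary real-valued additive function on $E$. The \textbf{maximin value} of a pool is the largest value that a packing can guarantee to all of its bundles.

\begin{lemma}\label{lem:maximin}
Let $T$ be a $k$-pool with maximin value $M$ under $f$. Then $T$ has a packing in which every bundle has value at least $M$ and has a neighbor of value at most $M$. These neighbors can be chosen to belong to packings of $T$.
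\end{lemma}

\begin{lemma}[Repacking]\label{lem:repack}
Let $T$ and $T'=T-g+h$ be $k$-pools, where $g\in T$ and $h\notin T$, and let $t$ be a real number. Suppose that $T$ has a packing in which every bundle has value greater than $t$, and that $T'$ has no such packing. Then $T$ has a packing in which every bundle has value greater than $t$ and has a neighbor of value at most $t$. These neighbors can be chosen to belong to packings of $T$ or of $T'$.
\end{lemma}

Lemma~\ref{lem:maximin} concerns only the maximin value of the pool. Lemma~\ref{lem:repack} gives a similar conclusion at every level that an exchange jumps over.

\subsection{Splits and supports}\label{sec:splits}

A \textbf{split} is an $n_1$-pool $S$ such that $E\setminus S$ is an $n_2$-pool. Type 1 receives $S$ and type 2 receives $E\setminus S$. Every allocation induces a split, and by Lemma~\ref{lem:deal} every split arises in this way. For $\lambda\in(0,1)$, define
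\[
w_\lambda=\lambda u-(1-\lambda)v .
\]
A split is \textbf{optimal at $\lambda$} if it maximizes $w_\lambda(S)$ over all splits.

\begin{definition}
A pair $(\lambda,\delta)\in(0,1)\times\mathbb{R}$ \textbf{supports} a split $S$ if $S$ is optimal at $\lambda$ and
\[
w_\lambda(A)\ \ge\ \delta\ \ge\ w_\lambda(B)
\]
for every bundle $A$ in any packing of $S$ and every bundle $B$ in any packing of $E\setminus S$.
\end{definition}

\begin{lemma}\label{lem:splits}
Fix $\lambda\in(0,1)$.
\begin{itemize}
\item[(1)] Any two splits that are optimal at $\lambda$ are joined by a sequence of such splits in which consecutive splits differ by exchanging one good for another.
\item[(2)] There is a $\delta$ such that $(\lambda,\delta)$ supports every split that is optimal at $\lambda$.
\end{itemize}
\end{lemma}

\subsection{Scores}\label{sec:scores}

Given $(\lambda,\delta)$, the \textbf{score} of a bundle $X$ is
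\[
\varphi(X)=\max\{\lambda u(X)-\delta,\ (1-\lambda)v(X)\}.
\]
Suppose that $(\lambda,\delta)$ supports $S$. Then every bundle in a packing of $S$ has score $\lambda u(X)-\delta$, and every bundle in a packing of $E\setminus S$ has score $(1-\lambda)v(X)$. Thus, in her own units, an agent values her bundle at its score and values every other bundle at no more than its score. This gives a test for fairness.

\begin{lemma}\label{lem:score}
Let $(\lambda,\delta)$ support $S$, and consider an allocation formed by packings of $S$ and $E\setminus S$. If agent $i$'s bundle has score at least $t$ and every bundle of the allocation has a neighbor with score at most $t$, then the allocation is EF1 for $i$.
\end{lemma}

Let $U(S)$ be the maximin value of $S$ under $u$, and let $V(S)$ be the maximin value of $E\setminus S$ under $v$. The \textbf{levels} of the two types at a support $(\lambda,\delta)$ of $S$ are
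\[
\ell_1=\lambda U(S)-\delta \qquad\text{and}\qquad \ell_2=(1-\lambda)V(S),
\]
and the \textbf{gap} is $\ell_1-\ell_2$. The supports of a fixed split are defined by linear inequalities in $(\lambda,\delta)$, and the gap is affine in $(\lambda,\delta)$. Hence, if $S$ has a support, then either the gap is zero at some support of $S$, or it has the same sign at all of them. We call $S$ \textbf{level}, \textbf{positive}, or \textbf{negative} accordingly.

\section{Pool-and-Pack Procedure}\label{sec:procedure}

\subsection{Definition of the Procedure}

The procedure scans the efficient splits from those that favor type 2 to those that favor type 1. It stops where the gap vanishes or changes sign.

\begin{center}
\textbf{Pool-and-Pack Procedure}
\end{center}

\begin{itemize}
\item \textit{Step 1}: List splits $S^1,\ldots,S^p$ such that $S^1$ is optimal at all $\lambda$ close to $0$, $S^p$ is optimal at all $\lambda$ close to $1$, and consecutive splits differ by one exchange and are optimal at a common $\lambda$.

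\item \textit{Step 2}: If some listed split is level, select it. Otherwise, select $S^1$ if it is positive, or else $S^p$ if it is negative. If a split has been selected, pack both of its pools by Lemma~\ref{lem:maximin}, using $u$ and $v$ respectively, and go to Step 4.

\item \textit{Step 3}: Find consecutive splits $S$ and $S'$ such that $S$ is negative and $S'$ is positive, and fix a common support $(\lambda,\delta)$. Let $\ell_1<\ell_2$ be the levels of $S$, and let $\ell_1'>\ell_2'$ be the levels of $S'$. Put $t=\max\{\ell_1,\ell_2'\}$.
\begin{itemize}
\item If $\ell_1\ge\ell_2'$, select $S$. Pack $S$ by Lemma~\ref{lem:maximin}. Pack $E\setminus S$ by Lemma~\ref{lem:repack}, with $T'=E\setminus S'$, $f=(1-\lambda)v$, and threshold $t$.
\item If $\ell_1<\ell_2'$, select $S'$. Pack $E\setminus S'$ by Lemma~\ref{lem:maximin}. Pack $S'$ by Lemma~\ref{lem:repack}, with $T'=S$, $f=\lambda u$, and threshold $t+\delta$.
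\end{itemize}

\item \textit{Step 4}: Give each agent one bundle from the packing of her type's pool, and delete the dummy goods.
\end{itemize}

The next example illustrates Step 3.

\begin{example}
Take the quotas of Example~\ref{ex:intro}, two agents of each type, and the following eight goods. Every agent must receive two goods, so we can take $r=2$ without dummy goods.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
 & $a_1$ & $a_2$ & $a_3$ & $b_1$ & $b_2$ & $b_3$ & $c_1$ & $c_2$\\
\midrule
$u$ & 2 & 1 & 1 & 1 & 1 & 0 & 0 & 0\\
$v$ & 1 & 1 & 2 & 0 & 1 & 1 & 0 & 0\\
\bottomrule
\end{tabular}
\end{center}
The pair $(\lambda,\delta)=(1/2,0)$ supports both $S=\{a_1,b_1,b_2,c_1\}$ and $S'=\{a_1,a_2,b_1,c_1\}$. The levels of $S$ are $(1/2,1)$ and those of $S'$ are $(1,1/2)$. So the gap changes sign, although the exchanged goods $a_2$ and $b_2$ have the same value to everyone.

Step 3 selects $S$ with $t=1/2$. Type 1 receives $\{a_1,b_1\}$ and $\{b_2,c_1\}$. Type 2 receives $\{a_3,c_2\}$ and $\{a_2,b_3\}$, both of which have the neighbor $\{a_2,c_2\}$ with score $1/2$. The only envious agent is the holder of $\{b_2,c_1\}$, and removing $a_1$ from $\{a_1,b_1\}$ eliminates her envy.
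\end{example}

\subsection{Properties of the Procedure}

\begin{proposition}\label{prop:goods}
For every hierarchy of quotas that admits an allocation and any number of agents of two types, the procedure is well defined, and its outcome is EF1 and Pareto optimal. Moreover, the outcome is not Pareto dominated in expectation by any lottery over allocations.
\end{proposition}

The proof is in Appendix~\ref{app:main}. In Step 3, every bundle has score at least $t$ and has a neighbor with score at most $t$. Lemma~\ref{lem:maximin} provides this for the type whose level equals $t$, and Lemma~\ref{lem:repack} provides it for the other type. Efficiency follows because the selected split maximizes a weighted sum of utilities with positive weights.

\begin{remark}
The procedure is finite, but it uses maximin values, which are NP-hard to compute. We do not claim a polynomial running time. Note also that the outcome is compared with other complete allocations. Under nested quotas, an agent can gain from leaving a good unassigned, because this frees room for a better one.
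\end{remark}

\section{Application and Extension}\label{sec:application}

\subsection{Application to Shifts, Reviews, and Disjoint Categories}

Proposition~\ref{prop:goods} applies to shift assignment with daily, weekly, and monthly limits when the staff have two preference profiles. It also applies to reviewer assignment with two groups of reviewers. There, the copies of a paper form a category with quota one, and further categories limit the load within each area and overall. Copies of the same paper may have different values, as when one copy carries the role of lead reviewer.

When the categories are disjoint, completeness has no efficiency cost. Every feasible partial allocation extends to a complete one, since a category with an unassigned good always has an agent with room in it. We therefore obtain the following answer, for two types, to the question of \citet{csv26} about disjoint categories.

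\begin{corollary}
Suppose that the categories are disjoint and the agents are of two types. Then some EF1 allocation is not Pareto dominated in expectation by any lottery over feasible allocations, complete or partial.
\end{corollary}

\subsection{Chores}

Now suppose that $u$ and $v$ are nonpositive, so that the items are chores that must all be assigned. An allocation is EF1 if, for all agents $i$ and $j$, one can remove at most one chore from $A_i$ so that $i$ values the remainder at least $v_i(A_j)$.

Here an agent needs a good neighbor of her \emph{own} bundle, and she must value that neighbor at its full score. Lemmas~\ref{lem:maximin} and~\ref{lem:repack} ensure this, because their neighbors belong to packings of her own type's pools.

\begin{proposition}\label{prop:chores}
For every hierarchy of quotas that admits an allocation of chores and any number of agents of two types, some allocation is EF1 and Pareto optimal. Moreover, it is not Pareto dominated in expectation by any lottery over allocations.
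\end{proposition}

\section{Conclusion}\label{sec:conclusion}

This paper shows that nested quotas are compatible with EF1 and Pareto optimality when the agents are of two types, both for goods and for chores. The argument assigns pools to types before forming bundles, and it rests on a repacking lemma for a single additive function.

Two questions remain. The first is whether EF1 allocations exist with three or more types, or with two types under general matroids. Our proof uses the fact that efficient splits are connected by single exchanges, and it has no counterpart of this fact in those settings. The second is whether our allocation can be found in polynomial time.

\clearpage
\appendix
\section*{Appendix}

\section{Proofs of Lemmas \ref{lem:deal}, \ref{lem:pair}, \ref{lem:maximin}, \ref{lem:splits}, and \ref{lem:score}}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:deal}}]
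Since the categories are disjoint or nested, we can order $E$ so that every category is an interval. Deal the goods of $T$ in this order cyclically to the $k$ parts. The goods of $T\cap L$ are dealt consecutively, which gives the stated counts. If $T$ is a $k$-pool, every part has $r$ goods and meets all quotas.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:pair}}]
Call the sets $X$ and $Y$. Process the categories in nondecreasing order of size. At category $L$, pair unpaired goods of $X\cap L$ with unpaired goods of $Y\cap L$ until one side runs out. After $E$ is processed, all goods are paired.

Every category processed before $L$ is contained in $L$ or disjoint from it. So, right after $L$ is processed, every paired good of $L$ has its partner in $L$. The unpaired goods of $L$ all lie on one side, so they are later paired outside $L$. Hence the pairing is exact at $L$.
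\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:maximin}}]
Among the packings whose bundles all have value at least $M$, choose one with the fewest bundles of value exactly $M$. Let $A$ be a bundle of value $M$. Suppose that some bundle $B$ of the packing has no neighbor of the required kind. Then $f(B)>M$, so an exact pairing of $A$ and $B$ has a pair $(a,b)$ with $a\in A$, $b\in B$, and $f(b)>f(a)$. Exchanging $a$ and $b$ gives another packing of $T$. We have $f(A-a+b)>M$, and $f(B-b+a)>M$ by the assumption on $B$. This contradicts the choice of the packing.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:splits}}]
Write $w=w_\lambda$, and let $S$ and $S'$ be optimal at $\lambda$, possibly with $S=S'$.

(1) Take an exact pairing of $S\setminus S'$ and $S'\setminus S$. For every mix $Z$ and category $L$, the number of goods of $(S\cap S')\cup Z$ in $L$ lies between $|S\cap L|$ and $|S'\cap L|$. So $(S\cap S')\cup Z$ is a split. In particular, for each pair $(e,e')$ with $e\in S$, both $S-e+e'$ and $S'-e'+e$ are splits, and optimality gives $w(e)=w(e')$. Exchanging the pairs one at a time gives the required sequence.

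(2) Let $A$ belong to a packing of $S$ and let $B$ belong to a packing of $E\setminus S'$. It suffices to prove $w(A)\ge w(B)$, since we can then choose $\delta$ between the largest such $w(B)$ and the smallest such $w(A)$. Consider the vector
\[
\xi=(\mathbf 1_S-\mathbf 1_A)+(\mathbf 1_{S'}+\mathbf 1_B),
\]
whose entries lie in $\{0,1,2\}$. It is a sum of the indicator vectors of $2n_1$ bundles. Similarly, $2-\xi=(\mathbf 1_{E\setminus S}+\mathbf 1_A)+(\mathbf 1_{E\setminus S'}-\mathbf 1_B)$ is a sum of the indicator vectors of $2n_2$ bundles. Hence, for every category $L$,
\[
|L|-n_2q_L\ \le\ \xi(L)/2\ \le\ n_1q_L .
\]
By Lemma~\ref{lem:deal}, divide the goods with $\xi(e)=1$ into two parts, and add to each part all goods with $\xi(e)=2$. The resulting sets $R$ and $R'$ satisfy $\mathbf 1_R+\mathbf 1_{R'}=\xi$, and each has $\lfloor \xi(L)/2\rfloor$ or $\lceil \xi(L)/2\rceil$ goods in every $L$. Both are therefore splits; their sizes are determined by the case $L=E$. By optimality,
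\[
w(S)+w(S')\ \ge\ w(R)+w(R')\ =\ w(S)+w(S')-w(A)+w(B).\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:score}}]
Suppose that $i$ is of type 1 and holds $A$. Let $X$ be any bundle of the allocation, and let $X'$ be a neighbor of $X$ with $\varphi(X')\le t$. Since values are nonnegative,
\[
\lambda u(X\cap X')-\delta\ \le\ \lambda u(X')-\delta\ \le\ \varphi(X')\ \le\ t\ \le\ \varphi(A)\ =\ \lambda u(A)-\delta .
\]
So $u(X\cap X')\le u(A)$, and $X\cap X'$ omits at most one good of $X$. For type 2, replace $\lambda u-\delta$ by $(1-\lambda)v$.
\end{proof}

\section{Proof of Lemma \ref{lem:repack}}

We first fix terminology. A bundle is \textbf{admissible} if it belongs to a packing of $T$ or of $T'$. It is \textbf{high} if its value under $f$ exceeds $t$, and a packing is high if all of its bundles are high. An admissible bundle is \textbf{safe} if all of its admissible neighbors are high. In particular, safe bundles are high. We must find a high packing of $T$ with no safe bundle. We say that one good or set is heavier than another if it has a larger value under $f$.

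Let $L_1\subsetneq\cdots\subsetneq L_s$ be the categories that contain $h$ but not $g$, where possibly $s=0$. We call them the \textbf{chain}. When $s\ge1$, the other categories that contain $h$ are exactly those that strictly contain $L_s$, and they all contain $g$. For $1\le j\le s$, a bundle is \textbf{$j$-open} if it has room in $L_1,\ldots,L_j$. Every bundle is $0$-open. A bundle is \textbf{$(s+1)$-open} if it is $s$-open and contains $g$. If $X\subseteq T$ is $(s+1)$-open, then $X-g+h$ is a bundle.

The idea is to gather room along the chain in a single bundle while keeping the packing high. We need a pairing in which this room is carried by a single good.

\begin{lemma}\label{lem:marked}
Let $1\le j\le s$, and let $X,Y\subseteq T$ be disjoint bundles such that $X$ is $j$-open and $Y$ is not. Then $X$ and $Y$ have a pairing with a \textbf{marked pair} $(x,y)$, where $x\in X$ and $y\in Y\cap L_j$, such that:
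\begin{itemize}
\item[(1)] The pairing is exact at every category other than $L_1,\ldots,L_j$.
\item[(2)] Every mix is a bundle. Every mix containing $x$ is $j$-open. If a mix $Z$ contains $y$, then $Z-y$ has room in $L_1,\ldots,L_j$.
\item[(3)] Among the categories that do not strictly contain $L_j$, the bundle $Y$ has room in those containing $x$, and the bundle $X$ has room in those containing $y$.
\end{itemize}
\end{lemma}

\begin{proof}
In a first phase, run the procedure of Lemma~\ref{lem:pair} on $X+h$ and $Y$, processing only the categories contained in $L_j$. The bundle $Y$ is full in some $L_i$ with $i\le j$, and $X+h$ has at most $q_{L_i}$ goods there. So $h$ is paired with some $y\in Y\cap L_j$. In a second phase, discard $h$, treat $y$ as unpaired, and process the remaining categories in nondecreasing order of size. Let $x$ be the final partner of $y$. All first-phase pairs other than $(h,y)$ are final.

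(1) Let $L$ be a category other than $L_1,\ldots,L_j$. If $L$ is processed in the first phase, then $h\notin L$. So, in either phase, right after $L$ is processed, its paired goods have their final partners in $L$, and its unpaired goods lie on one side. Thus the pairing is exact at $L$.

(2) Fix $i\le j$. The first phase forms $\min\{|(X+h)\cap L_i|,|Y\cap L_i|\}$ pairs inside $L_i$. Hence a subset of $(X+h)\cup Y$ with at most one good from each first-phase pair has at most
\[
\max\{|(X+h)\cap L_i|,\ |Y\cap L_i|\}\ \le\ q_{L_i}
\]
goods in $L_i$. If a mix $Z$ contains $x$, this applies to $Z+h$. If it contains $y$, this applies to $Z$ and to $Z-y+h$. The quotas of the other categories hold by (1).

(3) Let $L$ be a category that does not strictly contain $L_j$. Suppose first that $L=L_i$ with $i\le j$. Then $X$ has room in $L$ by assumption. If $x\in L$, then $x$ was left unpaired when $L$ was processed, so $|Y\cap L|<|(X+h)\cap L|\le q_L$.

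Now suppose that $L$ is not one of $L_1,\ldots,L_j$. If $y\in L$, then $L\subsetneq L_j$ and $h\notin L$, so $y$ was left unpaired when $L$ was processed, and hence $x\notin L$. Thus $L$ contains at most one of $x$ and $y$, and the claim follows from exactness at $L$.
\end{proof}

We call this a \textbf{$j$-marked pairing}. For $j=s$ we record two consequences. Let $(x,b)$ be the marked pair of an $s$-marked pairing of some bundle with a bundle $B$, where $b\in B$.

\begin{itemize}
\item[(F1)] \emph{For every mix $Z$ containing $b$, the set $Z-b+h$ is a bundle.} Indeed, $Z-b$ has room in the chain by Lemma~\ref{lem:marked}(2), and every other category containing $h$ contains $b$.

\item[(F2)] \emph{Let $(g,b')$ be a pair in a pairing of a bundle $D\ni g$ with $B$ that is exact at all categories outside the chain. Then $B-b'+x$ is a bundle.} Indeed, let $L$ contain $x$. If $L$ does not strictly contain $L_s$, then $B$ has room in $L$ by Lemma~\ref{lem:marked}(3). Otherwise $g\in L$, so either $b'\in L$ or, by exactness, $B$ has room in $L$.
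\end{itemize}

We will also use the following fact without comment. If two bundles of a packing of $T$ are paired by an exact or marked pairing, then any mix and its complement can replace them in the packing. So all such mixes are admissible.

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:repack}}]
Since $T'$ is a $k$-pool, we have $|T\cap L_i|<kq_{L_i}$ for every $i\le s$. So every packing of $T$ has a bundle with room in $L_i$. It also has a bundle containing $g$. In particular, it has a $1$-open bundle. Let $J\in\{1,\ldots,s+1\}$ be the largest number such that some high packing of $T$ has a $J$-open bundle. Call a high packing of $T$ with a $J$-open bundle \textbf{best} if it has the fewest safe bundles among such packings. We show that best packings have no safe bundle.

\bigskip
\noindent\textbf{Case 1: $J=s+1$.} If $D$ is an $(s+1)$-open bundle of a high packing of $T$, then replacing $D$ by $D-g+h$ gives a packing of $T'$, which is not high. Hence $D$ is not safe.

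Suppose that best packings have safe bundles. Choose a best packing and a safe bundle $B$ in it with $f(B)$ as small as possible, and let $D\ne B$ be its $(s+1)$-open bundle. If $B$ is $s$-open, take an exact pairing of $D$ and $B$. Otherwise take an $s$-marked pairing, with marked pair $(x,b)$. Let $(g,b')$ be the pair containing $g$. Call $(g,b')$ and, if it is defined, $(x,b)$ the special pairs. Every mix that contains $D$'s goods from the special pairs is $(s+1)$-open.

We claim that $B$ does not hold the strictly heavier good of any other pair. Otherwise, exchange that pair. The new $D$ is heavier, hence high, and the new $B$ is high because $B$ is safe. The new $D$ is $(s+1)$-open, hence not safe. The new $B$ is either not safe, or safe and lighter than $B$. Both possibilities contradict our choice.

Suppose that there is only one special pair. Then $f(D-g+b')\ge f(B)>t$ by the claim. The mix $B-b'+g$ is $(s+1)$-open, so $B-b'+h$ is a bundle. Replacing $B$ and $D$ by $B-b'+h$ and $D-g+b'$ gives a packing of $T'$. It is high because $B$ is safe, a contradiction.

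Suppose that there are two special pairs. Consider the following two partitions of $(B\cup D)-g+h$:
\[
\{\,B-b+h,\ \ D-g+b\,\}\qquad\text{and}\qquad \{\,B-b'+x,\ \ D-g-x+b'+h\,\}.
\]
The sets $B-b+h$ and $D-g-x+b'+h$ are bundles by (F1), and $B-b'+x$ is a bundle by (F2). The set $D-g+b$ is also a bundle, because every category containing $b$ either contains $g$ or has room in $D$ by Lemma~\ref{lem:marked}(3). So both partitions extend to packings of $T'$. Since $B$ is safe, $B-b+h$ and $B-b'+x$ are high. The claim gives $f(D-g-x)\ge f(B-b-b')$, and therefore
\[
f(D-g+b)\ \ge\ f(B-b'+x)\ >\ t .
\]
Thus the first partition gives a high packing of $T'$, a contradiction.

\bigskip
\noindent\textbf{Case 2: $J\le s$.} If $J<s$, call a bundle a \textbf{host} if it has room in $L_{J+1}$. If $J=s$, call it a host if it contains $g$. Every packing of $T$ has a host. By the definition of $J$, no bundle of a high packing of $T$ is both $J$-open and a host. We proceed in three steps.

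\medskip
\noindent\textit{Step 1: In a best packing, no $J$-open bundle and no host is safe.}

Let $C$ be a $J$-open bundle and let $D$ be a host in a best packing. It suffices to partition $C\cup D$ into two high bundles, neither of them safe, one of which is $J$-open. If $C$ or $D$ were safe, this would reduce the number of safe bundles.

Take a $J$-marked pairing of $C$ and $D$, with marked pair $(x,d)$. We select a second pair $(y,z)$ with $y\in C$ and $z\in D$. If $J=s$, take $z=g$. If $J<s$, then $C$ is full in $L_{J+1}$ and $D$ is not, so we can take a pair with $y\in L_{J+1}$ and $z\notin L_{J+1}$. In both cases $z\ne d$, because $d\in L_J$. Every mix containing $x$ is $J$-open, and every mix containing $z$ is a host. Hence:
\begin{equation}\label{eq:aligned}
\text{a mix containing both $x$ and $z$ and its complement are not both high.}
\end{equation}
Put $\sigma=f(C)+f(D)-2t>0$. A mix $Z$ and its complement $\bar Z$ are both high if and only if $|f(Z)-f(\bar Z)|<\sigma$. Let $c$ be the largest difference in value within a pair.

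Suppose first that $c\ge\sigma$. Let $\{e,e'\}$ be a pair with $f(e)-f(e')=c$. Among the mixes $Z\ni e$ such that $Z$ and $\bar Z$ are both high, choose a heaviest one; one of $C$ and $D$ is such a mix. Since $f(Z)<t+\sigma$, we have $f(Z-e+e')<t$, so $Z$ is not safe. Since $f(Z)-f(\bar Z)<c$, the mix $\bar Z$ holds the strictly heavier good of some pair other than $\{e,e'\}$. If $\bar Z$ were safe, exchanging this pair would keep both mixes high and make $Z$ heavier. So $\bar Z$ is not safe either. Whichever of $Z$ and $\bar Z$ contains $x$ is $J$-open, as required.

Suppose now that $c<\sigma$. Let $K$ be the lighter of $\{x,z\}$ and $\{y,d\}$, with ties broken arbitrarily. Let $Z$ consist of $K$ and a heaviest good from each other pair. We claim that $Z$ is not high. Otherwise $\bar Z$ is not high by \eqref{eq:aligned}, so $f(Z)-f(\bar Z)\ge\sigma$. Exchange the other pairs one at a time. Each exchange lowers this difference by at most $2c<2\sigma$, and the final difference is at most zero. So the difference lies in $(-\sigma,\sigma)$ at some point, contradicting \eqref{eq:aligned}.

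Therefore no mix containing $K$ is high. Each of $C$ and $D$ contains one good of $K$, and becomes a mix containing $K$ after one exchange. So neither $C$ nor $D$ is safe, as required.

\medskip
For the rest of the proof, suppose that a best packing has a safe bundle $B$. Let $C$ be a $J$-open bundle and let $D$ be a host in this packing. By Step 1, $B$ is neither $J$-open nor a host, so $B,C,D$ are distinct. Take a $J$-marked pairing of $C$ and $B$, with marked pair $(x,b)$. Take an exact pairing of $D$ and $B$, and select a pair $(z,b')$ with $z\in D$ as follows. If $J=s$, take $z=g$. If $J<s$, take a pair with $b'\in L_{J+1}$ and $z\notin L_{J+1}$. Every mix of $D$ and $B$ that contains $z$ is a host.

\medskip
\noindent\textit{Step 2: Every mix of $C$ and $B$ containing $b$ is safe, and so is every mix of $D$ and $B$ containing $b'$.}

Let $Z$ be a mix of $C$ and $B$ that contains $b$. We first show:
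\begin{equation}\label{eq:both}
\text{if $Z$ and $\bar Z$ are both high, then $Z$ is safe.}
\end{equation}
Otherwise, replace $B$ and $C$ by $Z$ and $\bar Z$. The new packing is high, it has the $J$-open bundle $\bar Z$, and it has no more safe bundles than before. So it is best. By Step 1, $\bar Z$ is not safe. The new packing then has strictly fewer safe bundles, a contradiction.

Now start from $Z=B$ and exchange, one at a time, the pairs other than $(x,b)$ in which $Z$ holds the strictly heavier good. After each exchange, $Z$ is high because it is an admissible neighbor of a safe bundle, and $\bar Z$ is high because it has become heavier. So $Z$ stays safe by \eqref{eq:both}. We end at a safe mix $Z_0$ that is lightest among the mixes containing $b$. Every mix containing $b$ has value at least $f(Z_0)>t$. Every mix containing $x$ has value at least $f(Z_0-b+x)>t$. By \eqref{eq:both}, every mix containing $b$ is safe.

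The argument for $D$ and $B$ is the same, with $(z,b')$ in place of $(x,b)$. In that case $\bar Z$ is a host, and the $J$-open bundle $C$ stays in the packing.

\medskip
\noindent\textit{Step 3: Repacking $B$, $C$, and $D$ gives a contradiction.}

Suppose first that $J=s$. Consider the sets
\[
Y_1=C-x+h,\qquad Y_2=B-b'+x,\qquad Y_3=D-g+b',
\]
which partition $(B\cup C\cup D)-g+h$. The set $Y_1$ is a bundle by (F1), applied to the mix $C-x+b$. The set $Y_2$ is a bundle by (F2), and $Y_3$ is a mix of $D$ and $B$. So we obtain a packing of $T'$. By Step 2, $Y_1$ is a neighbor of the safe bundle $C-x+b$, $Y_2$ is a neighbor of the safe bundle $B$, and $Y_3$ is safe. Hence this packing of $T'$ is high, a contradiction.

Suppose now that $J<s$, and write $L=L_{J+1}$. Both $B$ and $C$ are full in $L$, and their pairing is exact at $L$. So each of their pairs lies inside $L$ or outside $L$. In particular, $x\in L$. The sets
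\[
W=\big((C\cap L)-x+b\big)\cup(B\setminus L)\qquad\text{and}\qquad W'=(B\cap L)\cup(C\setminus L)
\]
are mixes of $C$ and $B$ that contain $b$, so they are safe by Step 2. Consider the sets
\[
Y_1=W-b+z,\qquad Y_2=W'-b'+x,\qquad Y_3=D-z+b',
\]
which partition $B\cup C\cup D$. We check that they are bundles.
\begin{itemize}
\item A category containing $z$ either contains $L$ or is disjoint from $L$. In the first case it contains $b$. In the second case it does not contain $b'$, so $B$ has room in it by exactness, and $W$ agrees with $B$ on it. Hence $Y_1$ is a bundle.
\item A category containing $x$ either contains $L$ or is strictly contained in $L$. In the first case it contains $b'$. In the second case it does not strictly contain $L_J$, so $B$ has room in it by Lemma~\ref{lem:marked}(3), and $W'$ agrees with $B$ on it. Hence $Y_2$ is a bundle.
\item The set $Y_3$ is a mix of $D$ and $B$.
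\end{itemize}
So we obtain a packing of $T$. It is high, because $Y_1$ and $Y_2$ are admissible neighbors of $W$ and $W'$, and $Y_3$ is safe by Step 2. Finally, $Y_1\cap L=(C\cap L)-x$, so $Y_1$ is $(J+1)$-open. This contradicts the definition of $J$.
\end{proof}

\section{Proofs of Propositions \ref{prop:goods} and \ref{prop:chores}}\label{app:main}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:goods}}]
We first show that the procedure is well defined. The function $\lambda\mapsto\max_S w_\lambda(S)$ is the maximum of finitely many affine functions. So $(0,1)$ is divided by finitely many breakpoints into intervals, on each of which some split is optimal throughout. At a breakpoint, the splits of both adjacent intervals are optimal. Joining them by Lemma~\ref{lem:splits}(1) gives the list in Step 1. By Lemma~\ref{lem:splits}(2), every listed split has a support, and consecutive splits have a common support.

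If Step 3 is reached, then $S^1$ is negative, $S^p$ is positive, and no listed split is level. So $S$ and $S'$ exist. If $\ell_1\ge\ell_2'$, then $\ell_2>t\ge\ell_2'$. Thus, under $(1-\lambda)v$, the pool $E\setminus S$ has a packing with all values above $t$, and $E\setminus S'$ has none. If $\ell_1<\ell_2'$, then $\ell_1'>t>\ell_1$. Thus, under $\lambda u$, the pool $S'$ has a packing with all values above $t+\delta$, and $S$ has none. In both cases Lemma~\ref{lem:repack} applies.

We next prove efficiency. The selected split is optimal at some $\lambda\in(0,1)$. For any allocation with split $R$,
\[
\lambda\sum_{i\text{ of type 1}}u(A_i)+(1-\lambda)\sum_{i\text{ of type 2}}v(A_i)\ =\ w_\lambda(R)+(1-\lambda)v(E).
\]
The outcome maximizes this sum, in which every agent has a positive weight. So no allocation or lottery over allocations Pareto dominates it.

It remains to prove EF1. We consider three cases.

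\textit{A level split is selected.} Take a support at which $\ell_1=\ell_2=t$. By Lemma~\ref{lem:maximin}, every bundle has score at least $t$ and has a neighbor with score at most $t$. Here we use that each neighbor belongs to a packing of the same pool, so that its score is given by the same type's valuation. Lemma~\ref{lem:score} applies to every agent.

\textit{The split is selected in Step 3.} The pool packed by Lemma~\ref{lem:maximin} has level exactly $t$. So its bundles have score at least $t$ and have neighbors with score at most $t$. For the other pool, Lemma~\ref{lem:repack} gives bundles and neighbors that belong to packings of that type's pool under $S$ or $S'$. Since $(\lambda,\delta)$ supports both splits, their scores are given by that type's valuation. So these bundles have score above $t$ and have neighbors with score at most $t$. Lemma~\ref{lem:score} again applies to every agent.

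\textit{The split $S^1$ is selected because it is positive.} Take any support, so that $\ell_1>\ell_2$. Every bundle has a neighbor with score at most $\ell_1$, and every bundle of type 1 has score at least $\ell_1$. By Lemma~\ref{lem:score}, the allocation is EF1 for type 1. Now let an agent of type 2 hold $B$. By Lemma~\ref{lem:maximin}, every bundle of type 2 has a neighbor whose value under $v$ is at most $V(S^1)\le v(B)$, so removing at most one good from it eliminates her envy. For a bundle $A$ of type 1, Lemma~\ref{lem:splits}(2) gives $w_\lambda(A)\ge w_\lambda(B)$ for all $\lambda$ close to $0$. Letting $\lambda\to0$ yields $v(B)\ge v(A)$. So the allocation is EF1 for type 2. The case in which $S^p$ is selected because it is negative is symmetric.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:chores}}]
Only Lemma~\ref{lem:score} uses the signs of the values. Redefine $U(S)$ and $V(S)$ as the minimum, over packings of the respective pool, of the \emph{largest} value of a bundle. Define levels and gaps from these numbers as before, and keep the list of Step 1. We apply Lemmas~\ref{lem:maximin} and~\ref{lem:repack} to the negatives of the valuations. For example, Lemma~\ref{lem:maximin} now gives a packing of type $k$'s pool in which every bundle has score at most $\ell_k$ and has a neighbor with score at least $\ell_k$.

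We replace Lemma~\ref{lem:score} by the following test. Suppose that every bundle of the allocation has score at most $t$. Suppose also that agent $i$'s bundle $A$ has a neighbor $A'$ with score at least $t$ that belongs to a packing of her type's pool under a supported split. If $i$ is of type 1, then for every bundle $X$ of the allocation,
\[
\lambda u(A\cap A')-\delta\ \ge\ \lambda u(A')-\delta\ =\ \varphi(A')\ \ge\ t\ \ge\ \varphi(X)\ \ge\ \lambda u(X)-\delta ,
\]
where the first inequality holds because values are nonpositive. So the allocation is EF1 for $i$. The same holds for type 2.

If a listed split is level, pack both pools by Lemma~\ref{lem:maximin} and apply the test with $t=\ell_1=\ell_2$. If $S^1$ is positive, use the same packings. The test with $t=\ell_1$ covers type 1. An agent of type 2 satisfies EF1 toward her own type by Lemma~\ref{lem:maximin}, and she does not envy type 1 by the limit argument in the preceding proof. The case in which $S^p$ is negative is symmetric.

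Otherwise, take consecutive splits $S$ and $S'$ with a common support and with $\ell_1<\ell_2$ and $\ell_1'>\ell_2'$. Put $t=\min\{\ell_2,\ell_1'\}$.
\begin{itemize}
\item If $\ell_2\le\ell_1'$, select $S$. The pool $S$ has a packing with all scores below $t$, and $S'$ has none. Pack $S$ by Lemma~\ref{lem:repack} and $E\setminus S$ by Lemma~\ref{lem:maximin}.
\item If $\ell_2>\ell_1'$, select $S'$. The pool $E\setminus S'$ has a packing with all scores below $t$, and $E\setminus S$ has none. Pack $E\setminus S'$ by Lemma~\ref{lem:repack} and $S'$ by Lemma~\ref{lem:maximin}.
\end{itemize}
In both cases the test applies to every agent. Efficiency follows as in Proposition~\ref{prop:goods}.
\end{proof}

\end{document}
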